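\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\infw}[1]{\mathbf{#1}}
\newcommand{\pat}[1]{\mathcal{P}_S(#1)}
\newcommand{\oa}{\mathfrak{a}}
\newcommand{\ob}{\mathfrak{b}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Decimations and solutions of the word equation $X_1^k \dotsm X_n^k = (X_1 \dotsm X_n)^k$}
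\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Peltomäki and Saarela solved the word equation $X_1^2 \dotsm X_n^2 = (X_1 \dotsm X_n)^2$ under the assumptions that the squares $X_i^2$ are minimal and that their product occurs in an optimal squareful word. We solve it assuming only that each $X_i$ is a reversed standard word, and we allow every exponent $k \geq 2$ as well as infinite products. For $k = 2$ we list all finite solutions, infinitely many of which are new. For $k \geq 3$ we prove that $X_1 = \dots = X_n$. The infinite solutions are codings of functions $G$ with $G(kt) = kG(t)$. The proofs identify the extraction of roots with Rauzy's decimation.

As an application, we determine all fixed points and periodic points of the symbolic square root map and answer a question of Peltomäki and Saarela. Finally, we prove that the characterization does not extend to arbitrary minimal squares, not even up to morphic images.

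\medskip
\noindent{\footnotesize\emph{Keywords}: word equation, standard word, Sturmian word, decimation, symbolic square root map}
\end{abstract}

\section{Introduction}
A theorem of Saarela \cite{Saarela} says that words satisfying $X^k = X_1^k \dotsm X_n^k$ for three positive exponents $k$ commute. Two exponents do not suffice, and when they are $1$ and $k$ we are led to the equation
\begin{equation}\label{eq:main}
  X_1^k \dotsm X_n^k = (X_1 \dotsm X_n)^k.
\end{equation}
It is satisfied by $(01, 0, 10)$ when $k = 2$ and by $(001, 0, 010, 0, 100)$ when $k = 3$. Noncommuting examples like these go back to Holub \cite{Holub00,Holub01}.

Peltomäki and Whiteland \cite{PW17} connected the case $k = 2$ with Sturmian words. By a result of Saari \cite{Saari}, the minimal squares in a Sturmian word are, up to exchanging the letters, the squares of
\begin{equation}\label{eq:six}
  \begin{aligned}
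    S_1 &= 0,      & S_2 &= 010^{\oa-1},                  & S_3 &= 010^\oa, \\
    S_4 &= 10^\oa, & S_5 &= 10^{\oa+1}(10^\oa)^\ob, \quad & S_6 &= 10^{\oa+1}(10^\oa)^{\ob+1}
  \end{aligned}
\end{equation}
for some $\oa \geq 1$ and $\ob \geq 0$. Suppose that all words $X_i$ come from one such list and that the square of $w = X_1 \dotsm X_n$ is a factor of a product of the words $S_5$ and $S_6$. Two families of solutions of this kind were found in \cite{PW17}; see also \cite{PW20}. Peltomäki and Saarela \cite[Thm.~3.1]{PS} then proved that there are no others: a primitive solution $w$ is a reversed standard word, or it is obtained by substituting a reversed standard word $S$ with $\abs{S} > \abs{S_6}$ into a so-called pattern word. We know of no stronger classification in the literature.

The six words \eqref{eq:six} are reversed standard words, and this is the only property that we retain. Thus the words $X_i$ may come from unrelated Sturmian words, their squares need not be minimal, and nothing is assumed about the factors of $w^2$. We prove the following.
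\begin{itemize}
  \item For $k = 2$, the solutions $w$ are the powers of reversed standard words and the words obtained from a pattern word and a reversed standard word $S$ in which each letter occurs at least twice (Theorem~\ref{thm:finite}).
  \item For $k \geq 3$, the words $X_i$ must all be equal (Theorem~\ref{thm:finite}).
  \item An infinite product $X_1^k X_2^k \dotsm$ containing both letters equals $X_1 X_2 \dotsm$ if and only if it is a coding of a function $G$ such that $G(kt) = kG(t)$ (Theorem~\ref{thm:infinite}). The infinite solutions that are uniformly recurrent or have letter frequencies are listed in Theorem~\ref{thm:regular}.
\end{itemize}

The starting point is that, for reversed standard words, $X_1 X_2 \dotsm$ can be read off from $X_1^k X_2^k \dotsm$ without knowing the factorization: we keep every $k$th letter $0$ and every $k$th letter $1$. Operations of this type are called decimations. Rauzy discovered that they leave standard Sturmian words unchanged. This property and its generalizations were studied by Justin and Pirillo \cite{JP} and, for finite billiard words, by Borel \cite{Borel}. To decide which invariant words really are products of $k$th powers, we draw words as plane curves and use weighted sums of letters, following \cite{Saarela,PS}.

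For $k = 2$, the passage from $X_1^2 X_2^2 \dotsm$ to $X_1 X_2 \dotsm$ is the symbolic square root map of \cite{PW17}. Examples of its fixed points appear in \cite{PW17,PW20,PS}, and a point of period two is constructed in \cite[Sect.~6]{PS}. Theorem~\ref{thm:periodic} parametrizes all periodic points. In particular, every period is attained by a uniformly recurrent optimal squareful word, which answers the question at the end of \cite{PS}.

It is natural to hope for more, namely that minimality of the squares $X_i^2$ is by itself enough. Since \eqref{eq:main} is preserved by morphisms, the expected statement would be that every solution in minimal squares with $n \geq 2$ is a morphic image of a nontrivial solution from the two families. We disprove this in a strong form.

\begin{theorem}\label{thm:wild}
  Let $k = 2$ and $r \geq 2$. There exists a word $w = X_1 \dotsm X_n$ with $n \geq 2$ such that the squares $X_i^2$ are minimal, \eqref{eq:main} holds, and the following is true: in every factorization of $w$ into at least two nonempty words satisfying \eqref{eq:main}, the Parikh vectors of the factors span a space of dimension at least $r$.

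  There is also a binary word with the same properties, except that the conclusion is replaced by the existence of at least $r$ distinct words among the factors.
\end{theorem}

Hence no family of nontrivial solutions over a fixed finite alphabet yields all solutions in minimal squares as its images under nonerasing morphisms. We do not obtain a classification in this generality.

Section~\ref{sec:prelim} fixes notation and collects the results that we quote. The solutions are characterized in Section~\ref{sec:char} and counted in Section~\ref{sec:enum}. Section~\ref{sec:sqrt} treats the square root map, and Theorem~\ref{thm:wild} is proved in Section~\ref{sec:wild}.

\section{Preliminaries}\label{sec:prelim}
Our terminology is that of \cite{Lothaire}, and $0 \in \N$. Before Section~\ref{sec:wild}, words are over $\{0,1\}$ unless another alphabet is indicated. The \emph{Parikh vector} of $w$ is $\Psi(w) = (\abs{w}_0, \abs{w}_1)$. For a nonzero $V = (i,j) \in \N^2$, we write $\abs{V} = i + j$ and $\pi(V) = j/\abs{V}$. An infinite word has \emph{frequency} $\alpha$ if $\pi(\Psi(p)) \to \alpha$ as $p$ runs through its nonempty prefixes. It is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors. A nonempty square is \emph{minimal} if none of its nonempty proper prefixes is a square.

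We number the occurrences of each letter in a word $w$ from left to right by $0, 1, 2, \ldots$ and call this number the \emph{index} of the occurrence. Let $z_w(j)$, or simply $z(j)$, be the number of letters $0$ that precede the letter $1$ of index $j$. A word with infinitely many letters $1$ is determined by $z_w$, and a finite word is determined by $z_w$ and $\Psi(w)$.

For $0 < \alpha < 1$, put $a_i = \floor{(i+1)\alpha} - \floor{i\alpha}$. If $\alpha$ is irrational, then $\infw{c}_\alpha = a_1 a_2 \dotsm$ is the \emph{standard Sturmian word} of slope $\alpha$. If $\alpha$ is a reduced fraction with denominator $d$, then $a_1 \dotsm a_{d-2}$ is a \emph{central word}. Central words are palindromes, and the \emph{standard words} are $0$, $1$, and the words $v01$ and $v10$ with $v$ central \cite[Sect.~2.2.1]{Lothaire}. So the \emph{reversed standard words} are $0$, $1$, and the words $01v$ and $10v$ with $v$ central. This set is closed under exchanging the letters $0$ and $1$. We use it in the following form.

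\begin{lemma}\label{lem:standard}
  A word with Parikh vector $(n_0, n_1)$, where $n_0, n_1 \geq 1$, is a reversed standard word if and only if $\gcd(n_0, n_1) = 1$, $z(0) \in \{0,1\}$, and $z(j) = \ceil{j n_0/n_1}$ for $0 < j < n_1$. For irrational $\alpha$, the words $10\infw{c}_\alpha$ and $01\infw{c}_\alpha$ are the words with $z(0) \in \{0,1\}$ and $z(j) = \ceil{j(1-\alpha)/\alpha}$ for $j > 0$.
\end{lemma}
\begin{proof}
  The word $a_1 \dotsm a_i$ contains $\floor{(i+1)\alpha}$ letters $1$. For $\alpha = n_1/(n_0+n_1)$ and $i = n_0 + n_1 - 2$, this number is $n_1 - 1$. The $j$th letter $1$ of $a_1 a_2 \dotsm$ is at position $\ceil{j/\alpha} - 1$, so it is preceded by $\ceil{j(1-\alpha)/\alpha} - 1$ letters $0$. Adding the prefix $01$ or $10$ gives it the index $j$ and one more preceding $0$.
\end{proof}

In particular, each pair of coprime positive integers is the Parikh vector of exactly two reversed standard words, and they differ by an exchange of the first two letters. If $S$ is one of them, then $L$ denotes the other. For a finite or infinite word $u = u_0 u_1 \dotsm$ over the alphabet $\{S, L\}$, let $\pat{u}$ be the binary word obtained by substituting these two words for the letters. We call the image of $u_i$ the \emph{block} $i$ of $\pat{u}$. As in \cite{PS}, a nonempty word $u_0 \dotsm u_{\ell-1}$ over $\{S,L\}$ is a \emph{pattern word} if $u_i = u_{2i \bmod \ell}$ for all $i$.

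\begin{definition}
  Let $k \geq 2$. A nonempty finite word $w$ is a \emph{standard solution of exponent $k$} if $w = X_1 \dotsm X_n$ for reversed standard words $X_i$ satisfying \eqref{eq:main}. An infinite word $\infw{w}$ is a standard solution of exponent $k$ if $\infw{w} = X_1 X_2 \dotsm = X_1^k X_2^k \dotsm$ for reversed standard words $X_i$.
\end{definition}

Let $\mathcal{L}(\oa,\ob)$ be the set of factors of products of $S_5$ and $S_6$, and let $\Omega(\oa,\ob)$ be the set of infinite words whose factors all belong to $\mathcal{L}(\oa,\ob)$. An \emph{optimal squareful word} is an aperiodic word in which a square begins at every position and only six minimal squares occur. We quote two results.

\begin{proposition}[{\cite[Thms.~16, 17, 20]{Saari}}]\label{prp:saari}
  Each word of $\Omega(\oa,\ob)$ is a product of squares of the words \eqref{eq:six}, and these are the only minimal squares occurring in it. The aperiodic words of $\Omega(\oa,\ob)$ are optimal squareful. Up to exchanging the letters, every Sturmian word belongs to some $\Omega(\oa,\ob)$.
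\end{proposition}

The first assertion is stated in \cite{Saari} for aperiodic words. It holds for all words of $\Omega(\oa,\ob)$ because each element of $\mathcal{L}(\oa,\ob)$ occurs in an aperiodic one.

\begin{proposition}[{\cite[Prop.~23]{PW17}}]\label{prp:refine}
  Let $w$ be a reversed standard word. Up to exchanging the letters, there exist $\oa$ and $\ob$ and words $X_1, \ldots, X_n$ from the list \eqref{eq:six} such that $w = X_1 \dotsm X_n$ and $w^2 = X_1^2 \dotsm X_n^2$.
\end{proposition}

Proposition~\ref{prp:refine} can be applied to each factor of a standard solution. The standard solutions of exponent $2$ are therefore also exactly the solutions in which each $X_i^2$ is a minimal square of some Sturmian word, where the Sturmian word may depend on $i$.

\section{Characterization of Solutions}\label{sec:char}
Our main result on finite words is as follows.

\begin{theorem}\label{thm:finite}
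  A nonempty finite word $w$ is a standard solution of exponent $2$ if and only if
  \begin{enumerate}[(I)]
    \item $w$ is a power of a reversed standard word, or
    \item $w = \pat{u}$, where $S$ is a reversed standard word with $\abs{S}_0 \geq 2$ and $\abs{S}_1 \geq 2$, and $u$ is a pattern word containing both $S$ and $L$.
  \end{enumerate}
  If $k \geq 3$, then reversed standard words $X_1, \ldots, X_n$ satisfy \eqref{eq:main} if and only if $X_1 = \dots = X_n$.
\end{theorem}

\begin{example}\label{ex:five}
  For $S = 01010$ and $L = 10010$, we have the factorizations into minimal squares
  \begin{equation}\label{eq:five}
    SS = (01)^2 0^2 (10)^2, \quad SL = (01)^2 (010)^2, \quad LS = (100)^2 (10)^2, \quad LL = (10010)^2.
  \end{equation}
  The products of the roots are $S$, $S$, $L$, and $L$. As $(LSS)^2 = LS \cdot SL \cdot SS$, the word $LSS$ is a standard solution. It is not covered by \cite{PS}: its square contains $1001001$ and $010101$, so it belongs to no language $\mathcal{L}(\oa,\ob)$.
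\end{example}

For infinite words we need a definition. The indicator function of a set $E$ is denoted by $\chi_E$.

\begin{definition}
  Let $q \geq 2$ be an integer. A \emph{$q$-pair} $(G,E)$ consists of
  \begin{itemize}
    \item a nondecreasing function $G\colon [0,\infty) \to [0,\infty)$, not identically zero, with $G(qt) = qG(t)$ for all $t$, and
    \item a subset $E$ of $T_G = \{j \in \N : G(j) \in \Z\}$ such that $\chi_E(qj) = \chi_E(j)$ for all $j \in T_G$.
  \end{itemize}
  An infinite word is the \emph{coding} of $(G,E)$ if $z(j) = \ceil{G(j)} + \chi_E(j)$ for all $j \in \N$.
\end{definition}

Informally, the coding is the cutting sequence of the graph of $G$, and $E$ tells whether we write $01$ or $10$ at a lattice point. A coding contains both letters infinitely often, and it satisfies
\begin{equation}\label{eq:tube}
  G(j) \leq z(j) \leq G(j) + 1 \quad \text{for all $j \in \N$.}
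\end{equation}

\begin{theorem}\label{thm:infinite}
  Let $k \geq 2$, and let $\infw{w} = X_1^k X_2^k \dotsm$ with reversed standard words $X_i$. Suppose that $\infw{w} \notin \{0^\omega, 1^\omega\}$. Then $\infw{w} = X_1 X_2 \dotsm$ if and only if $\infw{w}$ is the coding of a $k$-pair.
\end{theorem}

\begin{theorem}\label{thm:regular}
  Let $\infw{w} \notin \{0^\omega, 1^\omega\}$ be an infinite word that has a frequency or is uniformly recurrent. Then $\infw{w}$ is a standard solution of exponent $2$ if and only if
  \begin{enumerate}[(I)]
    \item $\infw{w} \in \{01\infw{c}_\alpha, 10\infw{c}_\alpha\}$ for an irrational $\alpha$, or
    \item $\infw{w} = \pat{\infw{u}}$, where $S$ is a reversed standard word with $\abs{S} \geq 2$, $u_{2i} = u_i$ for all $i$, and
    \begin{itemize}
      \item[$(*)$] whenever block $2i$ begins with a letter that occurs only once in $S$, block $2i+1$ begins with the same letter.
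    \end{itemize}
  \end{enumerate}
  If $k \geq 3$ and $\infw{w} = X_1 X_2 \dotsm = X_1^k X_2^k \dotsm$ with reversed standard words $X_i$, then all $X_i$ are equal.
\end{theorem}

We begin with the factorizations needed to show that the listed words are solutions. For $\abs{S} > \abs{S_6}$, the next lemma follows from \cite[Lemma~22]{PW17}.

\begin{lemma}\label{lem:pairs}
  Let $S$ be a reversed standard word with $\abs{S}_0, \abs{S}_1 \geq 2$. There is a set of at most six reversed standard words such that $SS$, $SL$, $LS$, and $LL$ are products of squares of words of this set.
\end{lemma}
\begin{proof}
  We use induction on $\abs{S}$. Let $\Psi(S) = (n_0, n_1)$. By symmetry, we may assume that $n_0 > n_1$. The morphism $0 \mapsto 0$, $1 \mapsto 10$ changes a Parikh vector $(x,y)$ to $(x+y,y)$ and changes $z(j)$ to $z(j) + j$. By Lemma~\ref{lem:standard}, it preserves reversed standard words, and it sends the two of Parikh vector $(n_0 - n_1, n_1)$ to $S$ and $L$. So the claim follows from the induction hypothesis if $n_0 - n_1 \geq 2$.

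  Otherwise $\Psi(S) = (M+1, M)$ with $M \geq 2$, and we may take $S = 0(10)^M$ and $L = 100(10)^{M-1}$. Then
  \begin{equation*}
    LS = \bigl(100(10)^{M-2}\bigr)^2 (10)^2
    \quad \text{and} \quad
    SL = \begin{cases}
      (01)^{M+1} 0^2 (10)^{M-1}, & \text{if $M$ is odd,} \\
      (01)^M (010)^2 (10)^{M-2}, & \text{if $M$ is even.}
    \end{cases}
  \end{equation*}
  The required set consists of $S$, $L$, $01$, $10$, $100(10)^{M-2}$, and one of $0$ and $010$.
\end{proof}

\subsection{Decimations}
For $q \geq 2$, the \emph{decimation} $D_q(w)$ of a finite or infinite word $w$ is obtained by keeping the occurrences of letters whose index is divisible by $q$ and erasing all others. Clearly $D_q \circ D_{q'} = D_{qq'}$, and $D_q(uv) = D_q(u) D_q(v)$ whenever $q$ divides $\abs{u}_0$ and $\abs{u}_1$. Moreover,
\begin{equation}\label{eq:dec}
  z_{D_q(w)}(j) = \ceil{z_w(qj)/q}.
\end{equation}
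For linear $G$, the ``if'' part of the next proposition is a form of Rauzy's property \cite{JP}. We prove the whole statement in the form that we need.

\begin{proposition}\label{prp:invariant}
  Let $\infw{w}$ contain both letters infinitely often. Then $D_q(\infw{w}) = \infw{w}$ if and only if $\infw{w}$ is the coding of a $q$-pair.
\end{proposition}
\begin{proof}
  By \eqref{eq:dec}, we have $D_q(\infw{w}) = \infw{w}$ if and only if
  \begin{equation}\label{eq:nested}
    q(z(j) - 1) < z(qj) \leq qz(j) \quad \text{for all $j \in \N$.}
  \end{equation}
  Let $\infw{w}$ be the coding of $(G,E)$. If $j \in T_G$, then $z(j) = G(j) + \chi_E(j)$ and $z(qj) = qG(j) + \chi_E(j)$, which gives \eqref{eq:nested}. If $j \notin T_G$, then $z(j) - 1 < G(j) < z(j)$, and \eqref{eq:tube} yields
  \begin{equation*}
    q(z(j) - 1) < qG(j) \leq z(qj) \leq qG(j) + 1 < qz(j) + 1.
  \end{equation*}
  Since $z(qj)$ is an integer, \eqref{eq:nested} holds again.

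  Conversely, assume \eqref{eq:nested}. Let $t = j/q^n$ with $j, n \in \N$. The intervals
  \begin{equation*}
    \left[ \frac{z(q^m t) - 1}{q^m}, \frac{z(q^m t)}{q^m} \right], \quad m \geq n,
  \end{equation*}
  are nested, so they have a unique common point $G(t)$. On the numbers of this form, $G$ is nonnegative and nondecreasing, and $G(qt) = qG(t)$. These properties remain valid when we extend $G$ to $[0,\infty)$ by $G(t) = \sup\{G(j/q^n) : j/q^n \leq t\}$. The case $m = n = 0$ gives \eqref{eq:tube}, and $G$ is not identically zero because $z$ is unbounded. With $E = \{j : z(j) = G(j) + 1\}$, we have $z(j) = \ceil{G(j)} + \chi_E(j)$ for all $j$. Finally, if $j \in T_G$, then
  \begin{equation*}
    G(j) + \chi_E(j) = z(j) = \ceil{z(qj)/q} = \ceil{G(j) + \chi_E(qj)/q} = G(j) + \chi_E(qj).
  \end{equation*}
  Thus $(G,E)$ is a $q$-pair.
\end{proof}

\begin{lemma}\label{lem:linear}
  Let $G(t) = \beta t$ with $\beta > 0$, and put $\alpha = 1/(1+\beta)$. If $\beta$ is irrational, then the codings of the $q$-pairs $(G,E)$ are $01\infw{c}_\alpha$ and $10\infw{c}_\alpha$. If $\beta = n_0/n_1$ in lowest terms, then they are the words $\pat{\infw{u}}$ such that $\Psi(S) = (n_0,n_1)$ and $u_{qi} = u_i$ for all $i$.
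\end{lemma}
\begin{proof}
  In the irrational case $T_G = \{0\}$, and Lemma~\ref{lem:standard} applies. In the rational case $T_G = n_1\N$. By the same lemma, any word $\pat{\infw{u}}$ satisfies $z(j) = \ceil{\beta j} + \chi_E(j)$, where $E$ consists of the numbers $i n_1$ such that block $i$ begins with $0$. Every subset of $T_G$ arises in this way, and $(G,E)$ is a $q$-pair exactly when $u_{qi} = u_i$ for all $i$.
\end{proof}

The next proposition connects decimations with the equation \eqref{eq:main}.

\begin{proposition}\label{prp:root}
  Let $k \geq 2$. For every finite or infinite sequence $(X_i)$ of reversed standard words, we have $D_k(X_1^k X_2^k \dotsm) = X_1 X_2 \dotsm$.
\end{proposition}
\begin{proof}
  Let $X$ be a reversed standard word. Then $D_k(X^\omega) = X^\omega$. This is obvious if $X$ is a letter, and otherwise it follows from Lemma~\ref{lem:linear} and Proposition~\ref{prp:invariant}. The word $D_k(X^k)$ is the prefix of $D_k(X^\omega)$ of length $\abs{X}$, so $D_k(X^k) = X$. As both coordinates of each $\Psi(X_i^k)$ are divisible by $k$, the product can be decimated factor by factor.
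\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
  If $\infw{w} = X_1 X_2 \dotsm$ and a letter occurs in $\infw{w}$ a finite number $N$ of times, then $N = kN$. So $N = 0$, which is excluded. Hence either condition of the theorem implies that both letters occur infinitely often. Now apply Propositions~\ref{prp:root} and~\ref{prp:invariant}.
\end{proof}

\begin{lemma}\label{lem:regular}
  If the coding $\infw{w}$ of a $q$-pair $(G,E)$ has a frequency or is uniformly recurrent, then $G(t) = \beta t$ for some $\beta > 0$.
\end{lemma}
\begin{proof}
  If $\infw{w}$ has a frequency, then $z(j)/j$ has a limit $\beta \in [0,\infty]$. For fixed $j \geq 1$, we have $z(q^m j)/(q^m j) \to G(j)/j$ by \eqref{eq:tube}. So $\beta$ is finite and $G(j) = \beta j$. Then $G(t) = \beta t$ for $t = j/q^n$, and for all $t$ by monotonicity. Since $G$ is not identically zero, $\beta > 0$.

  Suppose that $\infw{w}$ is uniformly recurrent. By Lebesgue's theorem on monotone functions, $G$ has a finite derivative $\beta$ at some point $t > 0$. Put $j_m = \floor{q^m t}$. For every fixed $s \in \N$,
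  \begin{equation}\label{eq:zoom}
    G(j_m + s) - G(j_m) = q^m \left( G\Bigl(\frac{j_m + s}{q^m}\Bigr) - G\Bigl(\frac{j_m}{q^m}\Bigr) \right) \to \beta s \quad \text{as $m \to \infty$,}
  \end{equation}
  because both arguments on the right are within $(s+1)q^{-m}$ of $t$. Fix $j$, and consider the factor of $\infw{w}$ that extends from the letter $1$ of index $0$ to the letter $1$ of index $j$. It occurs with bounded gaps, so there is a bounded sequence $(s_m)$ in $\N$ such that
  \begin{equation*}
    z(j) - z(0) = z(j_m + s_m + j) - z(j_m + s_m) \quad \text{for all $m$.}
  \end{equation*}
  By \eqref{eq:tube} and \eqref{eq:zoom}, we get $\abs{z(j) - z(0) - \beta j} \leq 1$. As $j$ was arbitrary, $\infw{w}$ has a frequency, and the first case applies.
\end{proof}

\subsection{The Polygon of a Factorization}
It remains to decide which codings of linear functions are products of $k$th powers. Let $\infw{w} = X_1^k X_2^k \dotsm$ with reversed standard words $X_m$, and suppose that both letters occur infinitely often. Let $\Gamma$ be the polygonal line with vertices $P_m = \Psi(X_1^k \dotsm X_m^k)$, $m \geq 0$. Its vertices belong to $k\Z^2$. We parametrize $\Gamma$ as $(t - F(t), F(t))$, $t \geq 0$. The function $F$ is continuous and nondecreasing, and its slope is $\pi(\Psi(X_m))$ between $\abs{P_{m-1}}$ and $\abs{P_m}$. A point $(i,j) \in \N^2$ is \emph{above} $\Gamma$ if $j > F(i+j)$ and \emph{below} $\Gamma$ if $j < F(i+j)$.

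We give the point $(i,j) \in \N^2$ the \emph{color} $0$ if the letter $0$ of index $i$ precedes the letter $1$ of index $j$ in $\infw{w}$, that is, if $i < z(j)$. Otherwise we give it the color $1$. Observe that for a prefix $p$ of $\infw{w}$, the color of $\Psi(p)$ is the letter that follows $p$.

\begin{lemma}\label{lem:polygon}
  If the letter $1$ of index $j$ lies in the factor $X_m^k$, then the edge $P_{m-1}P_m$ contains a point $(x,j)$ with $x \leq z(j) \leq x + 1$. Points above $\Gamma$ have color $0$, and points below $\Gamma$ have color $1$.
\end{lemma}
\begin{proof}
  Let $P_{m-1} = (i_0, j_0)$ and $\rho = \abs{X_m}_0/\abs{X_m}_1$, and put $x = i_0 + \rho(j - j_0)$. The point $(x,j)$ is on the edge, and $z(j) = i_0 + z_{X_m^\omega}(j - j_0)$. If $X_m = 1$, then $z(j) = x$. Otherwise $X_m^\omega$ is a coding of $t \mapsto \rho t$ by Lemma~\ref{lem:linear}, and \eqref{eq:tube} gives $x \leq z(j) \leq x+1$.

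  We have $F(x + j) = j$, and $F$ is nondecreasing. So if $(i,j)$ is above $\Gamma$, then $i < x \leq z(j)$. If it is below $\Gamma$, then $i > x \geq z(j) - 1$, and hence $i \geq z(j)$.
\end{proof}

\begin{lemma}\label{lem:star}
  Let $S$ be a reversed standard word with $\abs{S} \geq 2$. An infinite word $\pat{\infw{u}}$ is a product of squares of reversed standard words if and only if it satisfies $(*)$.
\end{lemma}
\begin{proof}
  If both letters occur at least twice in $S$, then $(*)$ is void and Lemma~\ref{lem:pairs} applies. So by symmetry we may assume that the two blocks are $10^M$ and $010^{M-1}$ with $M \geq 1$. If $(*)$ holds, then for every $i$ either blocks $2i$ and $2i+1$ are equal, or $M \geq 2$ and their product is $010^{M-1} \cdot 10^M = (010^{M-2})^2 0^2$. This gives the required factorization.

  Conversely, let $\Gamma$ be the polygon of a factorization into squares. We have $z(j) = Mj + 1$ if block $j$ begins with $0$, and $z(j) = Mj$ otherwise. A vertex $(x,y)$ of $\Gamma$ is the Parikh vector of a prefix, so $x \leq z(y) \leq My + 1$. Since $x$ and $y$ are even, $x \leq My$. Thus $\Gamma$ lies in the half-plane $x \leq My$.

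  Suppose that $j$ is odd and block $j$ begins with $0$. By Lemma~\ref{lem:polygon}, some edge $P_{m-1}P_m$ contains a point $(x,j)$ with $x \geq Mj$. This point is not a vertex because $j$ is odd. Therefore the whole edge lies on the line $x = My$. It follows that $\Psi(X_m) = (M,1)$ and $P_{m-1} = (j-1)(M,1)$. So $X_m^2$ is the product of blocks $j-1$ and $j$, and block $j-1$ begins with $0$ too. This proves $(*)$ for the letter $1$. If $0$ also occurs only once in $S$, then we repeat the argument with the letters exchanged.
\end{proof}

For $k \geq 3$, every edge of $\Gamma$ has two interior lattice points of the same color. This turns out to leave no room for a change of direction.

\begin{proposition}\label{prp:cubes}
  Let $k \geq 3$, and let $\infw{w} = X_1^k X_2^k \dotsm$ with reversed standard words $X_m$. Suppose that there is $\beta > 0$ such that $\beta j \leq z(j) \leq \beta j + 1$ for all $j \in \N$. Then the words $X_m$ all have the same Parikh vector.
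\end{proposition}
\begin{proof}
  The word $\infw{w}$ has frequency $\alpha = 1/(1+\beta)$. Consider the linear form $\Sigma(i,j) = (1-\alpha)j - \alpha i = \alpha(\beta j - i)$. By the hypothesis on $z$,
  \begin{equation}\label{eq:sign}
    \Sigma \geq 0 \text{ at points of color $0$} \quad \text{and} \quad \Sigma \leq 0 \text{ at points of color $1$.}
  \end{equation}
  Assume for a contradiction that the vectors $V_m = \Psi(X_m)$ are not all equal. They have coprime coordinates, so two of them are linearly independent.

  We first choose a basis $A, B \in \N^2$ of $\Z^2$ by the Stern--Brocot algorithm. Start with $A = (1,0)$ and $B = (0,1)$, and write $V_m = x_m A + y_m B$. If $x_m \geq y_m$ for all $m$, then replace $B$ by $A + B$. If $x_m \leq y_m$ for all $m$, then replace $A$ by $A + B$. Each step preserves the properties $\pi(A) < \pi(B)$ and $x_m, y_m \in \N$, and it strictly decreases the sum of the four coefficients of two fixed independent vectors $V_m$. So the process stops, and then $x_m < y_m$ for some $m$ and $x_{m'} > y_{m'}$ for some $m'$. All slopes of $F$ lie between $\pi(A)$ and $\pi(B)$, and hence so does $\alpha$. This means that $\Sigma(A) \leq 0 \leq \Sigma(B)$.

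  Fix $m$ with $x_m < y_m$, and put $Q = P_{m-1} + V_m$ and $Q' = P_{m-1} + 2V_m$. We claim that
  \begin{equation}\label{eq:claim}
    \Sigma(V_m + A) \leq 0, \quad \text{with equality only if $\Sigma(Q) = 0$ or $\Sigma(Q') = 0$.}
  \end{equation}
  Since $k \geq 3$, the points $Q$ and $Q'$ are interior points of the edge $P_{m-1}P_m$, and the color of both is the first letter of $X_m$. The slope of $F$ is at least $\pi(A)$ everywhere, and it is greater than $\pi(A)$ near $\abs{Q}$ and $\abs{Q'}$. Consequently $Q' + A$ is below $\Gamma$, and $Q - A$ is above $\Gamma$ provided that it belongs to $\N^2$. We now use Lemma~\ref{lem:polygon} and \eqref{eq:sign}. If $\Sigma(Q) \geq 0$, then
  \begin{equation*}
    \Sigma(V_m + A) = \Sigma(Q' + A) - \Sigma(Q) \leq -\Sigma(Q) \leq 0.
  \end{equation*}
  If $\Sigma(Q) < 0$, then $Q$ has color $1$, so $Q'$ has color $1$ and $\Sigma(Q') \leq 0$. Moreover, $Q$ belongs to $\N A + \N B$ and is not a multiple of $B$, so $Q - A \in \N^2$. Therefore
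  \begin{equation*}
    \Sigma(V_m + A) = \Sigma(Q') - \Sigma(Q - A) \leq \Sigma(Q') \leq 0.
  \end{equation*}
  This proves \eqref{eq:claim}. On the other hand,
  \begin{equation}\label{eq:mediant}
    \Sigma(V_m + A) = (x_m + 1)\Sigma(A + B) + (y_m - x_m - 1)\Sigma(B),
  \end{equation}
  and the last term is nonnegative. Thus $\Sigma(A + B) \leq 0$.

  Exchanging the letters interchanges the two coordinates, the two colors, and the roles of $A$ and $B$, and it changes the sign of $\Sigma$. So the same argument applied to $m'$ gives $\Sigma(A+B) \geq 0$. Hence $\Sigma(A + B) = 0$. Put $\delta = \Sigma(B) = -\Sigma(A)$, which is positive because $\Sigma \neq 0$. Now \eqref{eq:claim} and \eqref{eq:mediant} force $y_m = x_m + 1$ and equality in \eqref{eq:claim}. So $\Sigma(V_m) = \delta$, and $\Sigma(P_{m-1})$ equals $-\delta$ or $-2\delta$. But $P_{m-1} \in k\Z A + k\Z B$, so $\Sigma(P_{m-1})$ is an integer multiple of $k\delta$. This is impossible for $k \geq 3$.
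\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
  Suppose that $\infw{w}$ is a standard solution of exponent $k$. By Theorem~\ref{thm:infinite} and Lemma~\ref{lem:regular}, it is the coding of a $k$-pair with linear $G$. If $k = 2$, then Lemmas~\ref{lem:linear} and~\ref{lem:star} give (I) or (II). If $k \geq 3$, then all $X_i$ have the same length by \eqref{eq:tube} and Proposition~\ref{prp:cubes}. Comparing the two factorizations of $\infw{w}$, we get $X_i = X_{\ceil{i/k}}$ for all $i$, so $X_i = X_1$ by induction.

  Conversely, a word as in (I) or (II) is a product of squares of reversed standard words by Proposition~\ref{prp:saari} or Lemma~\ref{lem:star}. It is the coding of a $2$-pair by Lemma~\ref{lem:linear}, so it is a standard solution by Theorem~\ref{thm:infinite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  Let $X_1, \ldots, X_n$ be reversed standard words satisfying \eqref{eq:main}, and let $w$ be their product. If $w$ is a power of a letter, then each $X_i$ is this letter. Otherwise we repeat the sequence $X_1, \ldots, X_n$ periodically and apply Theorem~\ref{thm:regular} to $w^\omega$. This settles the case $k \geq 3$, where the converse is obvious.

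  Let $k = 2$. Then $w^\omega = \pat{\infw{u}}$ as in Theorem~\ref{thm:regular}~(II). The vector $\Psi(w)$ is parallel to $\Psi(S)$, so it is an integer multiple of it. Hence $w = \pat{u}$ and $\infw{u} = u^\omega$ for a word $u$, which is a pattern word because $u_{2i} = u_i$. If $u$ contains only one letter, then (I) holds. Assume that it contains both. The least period of $\infw{u}$ is odd, since a period $2\ell$ gives $u_{i+\ell} = u_{2i+2\ell} = u_{2i} = u_i$. Therefore both $SL$ and $LS$ occur in $\infw{u}$ at even positions. By $(*)$, no letter occurs only once in $S$, and (II) holds.

  Words of type (I) are clearly standard solutions. Let $w$ be of type (II). By Lemma~\ref{lem:pairs}, we have $w^2 = X_1^2 \dotsm X_n^2$ with reversed standard words $X_i$. By Lemma~\ref{lem:linear} and Proposition~\ref{prp:invariant}, $D_2(w^\omega) = w^\omega$, and so $D_2(w^2) = w$. Proposition~\ref{prp:root} now gives $w = X_1 \dotsm X_n$.
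\end{proof}

\section{Enumeration of Solutions}\label{sec:enum}
Let $\varphi$ be Euler's function, and let $\mathcal{O}(\ell)$ be the number of cycles of the map $x \mapsto 2x$ on $\Z/\ell\Z$. As noted in \cite[Sect.~4]{PS}, there are $2^{\mathcal{O}(\ell)}$ pattern words of length $\ell$. The counting formula of that section has the following counterpart, in which no words are identified by symmetry.

\begin{corollary}
  The number of standard solutions of exponent $2$ and length $N$ is
  \begin{equation*}
    2N + \sum_{\substack{d \mid N \\ d \geq 3}} (\varphi(d) - 2)\bigl(2^{\mathcal{O}(N/d)} - 2\bigr).
  \end{equation*}
  For every exponent $k \geq 3$, the number is $2N$.
\end{corollary}
\begin{proof}
  The words of type (I) are $0^N$, $1^N$, and two words for each of the other $N - 1$ Parikh vectors. For a word of type (II), the vector $\Psi(S)$ is determined by the word, and so is $u$ if we require that $S$ begins with $0$. For a divisor $d \geq 3$ of $N$, there are $\varphi(d) - 2$ pairs of coprime integers $n_0, n_1 \geq 2$ with sum $d$. Each can be combined with any of the $2^{\mathcal{O}(N/d)} - 2$ pattern words of length $N/d$ that contain both letters.
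\end{proof}

\section{Application to the Square Root Map}\label{sec:sqrt}
A word $\infw{w} \in \Omega(\oa,\ob)$ has a unique factorization $X_1^2 X_2^2 \dotsm$ into minimal squares, and its \emph{square root} is $\sqrt{\infw{w}} = X_1 X_2 \dotsm$. By Proposition~\ref{prp:root}, we have $\sqrt{\infw{w}} = D_2(\infw{w})$. This allows us to describe the periodic points without any recurrence assumption.

\begin{theorem}\label{thm:periodic}
  The square root map sends $\Omega(\oa,\ob)$ into itself. For $p \geq 1$, coding is a bijection onto the set of fixed points of its $p$th iterate in $\Omega(\oa,\ob)$ from the set of $2^p$-pairs $(G,E)$ such that
  \begin{enumerate}[(i)]
    \item $\displaystyle \oa + \frac{1}{\ob+2} \leq \frac{G(t) - G(s)}{t - s} \leq \oa + \frac{1}{\ob+1}$ whenever $0 \leq s < t$,
    \item if $j \in \N$, $G(j+\ob+1) - G(j) = \oa(\ob+1) + 1$, and $j + \ob + 1 \in E$, then $j \in E$,
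    \item if $j \in E$ and $G(j+\ob+2) - G(j) = \oa(\ob+2) + 1$, then $j + \ob + 2 \in E$.
  \end{enumerate}
\end{theorem}

Conditions (ii) and (iii) hold automatically if $E$ is empty or if the inequalities in (i) are strict. In particular, every function $G$ satisfying (i) and $G(2t) = 2G(t)$ gives a fixed point.

\begin{proof}
  Consider the following inequalities, required for all $j \in \N$:
  \begin{align}
    &\oa \leq z(j+1) - z(j) \leq \oa + 1, \label{eq:g1} \\
    &z(j+\ob+1) - z(j) \leq \oa(\ob+1) + 1, \label{eq:g2} \\
    &z(j+\ob+2) - z(j) \geq \oa(\ob+2) + 1. \label{eq:g3}
  \end{align}
  They say that the word is $0^{z(0)}$ followed by a product of the words $10^\oa$ and $10^{\oa+1}$, where the longer word appears at most once among any $\ob + 1$ consecutive terms and at least once among any $\ob + 2$. Every word of $\Omega(\oa,\ob)$ satisfies them and has $z(0) \leq \oa + 1$. Conversely, a word that satisfies them and has $z(0) \leq \oa$ is a suffix of an infinite product of $S_5$ and $S_6$, so it belongs to $\Omega(\oa,\ob)$.

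  If $s$ and $t$ are integers and $z(j+s) \leq z(j) + t$ for all $j$, then $\ceil{z(2j+2s)/2} \leq \ceil{z(2j)/2} + t$. The same is true with the inequalities reversed. So by \eqref{eq:dec}, the map $D_2$ preserves \eqref{eq:g1}--\eqref{eq:g3}. Since $\ceil{(\oa+1)/2} \leq \oa$, it maps $\Omega(\oa,\ob)$ into itself. The $p$th iterate of the square root map is therefore $D_q$ with $q = 2^p$. By Proposition~\ref{prp:invariant}, its fixed points are those codings of $q$-pairs that belong to $\Omega(\oa,\ob)$.

  Suppose that the coding of $(G,E)$ belongs to $\Omega(\oa,\ob)$. Iterating \eqref{eq:g2} and \eqref{eq:g3}, we find a constant $C$ such that
  \begin{equation*}
    \Bigl(\oa + \frac{1}{\ob+2}\Bigr)(j' - j) - C \leq z(j') - z(j) \leq \Bigl(\oa + \frac{1}{\ob+1}\Bigr)(j' - j) + C \quad \text{for $j \leq j'$.}
  \end{equation*}
  By \eqref{eq:tube}, we have $G(t) = \lim_m z(q^m t)/q^m$ on the dense set of numbers $t = j/q^n$. So (i) holds on this set, and everywhere by monotonicity. In particular, $G$ is continuous. It is thus determined by $z$, and then so is $E$.

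  Finally, let $(G,E)$ be any $q$-pair satisfying (i), and define $z(j) = \ceil{G(j)} + \chi_E(j)$. Then $z(0) \leq 1 \leq \oa$, so it remains to show that \eqref{eq:g1}--\eqref{eq:g3} are together equivalent to (ii) and (iii). The error $e(j) = z(j) - G(j)$ lies in $[0,1]$, and $e(j) = 1$ exactly when $j \in E$. By (i) and the integrality of $z$, the inequality \eqref{eq:g2} fails if and only if $G(j+\ob+1) - G(j) = \oa(\ob+1) + 1$, $e(j+\ob+1) = 1$, and $e(j) = 0$. The first two of these conditions imply that $e(j) \in \{0,1\}$, so \eqref{eq:g2} is equivalent to (ii). In the same way, \eqref{eq:g3} is equivalent to (iii). The lower bound in \eqref{eq:g1} follows from $G(j+1) - G(j) > \oa$. The upper bound follows from $G(j+1) - G(j) < \oa + 1$ if $\ob \geq 1$, and it coincides with \eqref{eq:g2} if $\ob = 0$.
\end{proof}

Peltomäki and Saarela ask in \cite[Sect.~6]{PS} whether every period $p > 1$ is attained by an optimal squareful word, and whether this word can be uniformly recurrent. Both answers are positive.

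\begin{corollary}
  A uniformly recurrent word of $\Omega(\oa,\ob)$ that is fixed by the $p$th iterate of the square root map is $01\infw{c}_\alpha$, $10\infw{c}_\alpha$, or a word $\pat{\infw{u}}$ with $u_{2^p i} = u_i$ for all $i$. For every $p \geq 2$, there is a uniformly recurrent optimal squareful word whose least period under the square root map is $p$.
\end{corollary}
\begin{proof}
  The first claim follows from Theorem~\ref{thm:periodic} and Lemmas~\ref{lem:regular} and~\ref{lem:linear}. For the second, let $u_i = S$ if $i = 0$ or the $2$-adic valuation of $i$ is divisible by $p$, and let $u_i = L$ otherwise. The prefix of $\infw{u}$ of length $2^{pm}$ occurs at all odd multiples of $2^{pm}$, so $\infw{u}$ is uniformly recurrent. It has no ultimate period $\ell$, because the sequence $(u_{2^m \ell})_m$ is not eventually constant.

  Take $S = 01010010$, so that $\Psi(S) = (5,3)$. The word $\pat{\infw{u}}$ is uniformly recurrent and aperiodic, and it is the coding of a $2^p$-pair with $G(t) = 5t/3$. Since $3/2 < 5/3 < 2$, Theorem~\ref{thm:periodic} shows that it belongs to $\Omega(1,0)$ and is fixed by the $p$th iterate. It is optimal squareful by Proposition~\ref{prp:saari}. If it were fixed by the $s$th iterate with $0 < s < p$, then the first claim would give $u_{2^s} = u_1$, which is false.
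\end{proof}

\section{Arbitrary Minimal Squares}\label{sec:wild}
In this section $k = 2$. By a \emph{proper solving factorization} of a word we mean a factorization into at least two nonempty words that satisfy \eqref{eq:main}.

Theorem~\ref{thm:finite} covers the case where each square $X_i^2$ is minimal and occurs in some Sturmian word. Neither condition can simply be deleted. For the first one, consider the factorization
\begin{equation*}
  1000 \cdot 100 \cdot 010 \cdot 01 \cdot 0001 \cdot 0010 \cdot 010 = 10^3\,10^3\,10^2\,10^3\,10^2\,10^2\,10.
\end{equation*}
It satisfies \eqref{eq:main}, and the square of each factor occurs in a Sturmian word. The product has prime length $23$ and is not a reversed standard word by Lemma~\ref{lem:standard}, so it is of neither type.

The second condition is the subject of Theorem~\ref{thm:wild}, which has the following consequence. Words $v$ with a minimal square have to be excluded here, since every word is an image of $v = 0$.

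\begin{corollary}
  There is a binary word $w$ with a proper solving factorization into roots of minimal squares such that $w \neq g(v)$ whenever $g$ is a nonerasing morphism and $v$ is a standard solution of exponent $2$ whose square is not minimal.
\end{corollary}
\begin{proof}
  Such a word $v$ has a proper solving factorization with at most six distinct factors. This is clear for a proper power, it follows from Proposition~\ref{prp:refine} for a reversed standard word, and it follows from Lemma~\ref{lem:pairs} and the proof of Theorem~\ref{thm:finite} for a word of type (II). The word $g(v)$ inherits this property. So we may take the binary word of Theorem~\ref{thm:wild} with $r = 7$.
\end{proof}

To prove Theorem~\ref{thm:wild}, we repeatedly insert a new letter into a solution of type (II). Write $V \to U$ if $V = X_1^2 \dotsm X_n^2$ with minimal squares $X_i^2$ and $U = X_1 \dotsm X_n$. Call a sequence $(B_i)_{i \geq 0}$ of nonempty words a \emph{doubling sequence} if $B_{2i} B_{2i+1} \to B_i$ for all $i$. If a doubling sequence has period $N$, then $w = B_0 \dotsm B_{N-1}$ satisfies $w^2 \to w$, with at least $N$ squares in the factorization.

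\begin{lemma}\label{lem:insert}
  Let $(B_i)$ be a doubling sequence, let $c$ be a new letter, and let $\mu$ be the morphism that maps each old letter $x$ to $xc$. Then the words $B_i' = c\mu(B_{2i} B_{2i+1})$ form a doubling sequence.
\end{lemma}
\begin{proof}
  Let $\nu$ be the morphism $x \mapsto cx$, so that $c\mu(Z) = \nu(Z)c$ for all $Z$. In an image under $\mu$ or $\nu$, the letter $c$ alternates with old letters. So the root of a square prefix has even length and comes from a square prefix of the preimage. Thus both morphisms preserve minimal squares, and
  \begin{equation*}
    B_{2i}' B_{2i+1}' = \nu(B_{4i} B_{4i+1}) \cdot cc \cdot \mu(B_{4i+2} B_{4i+3}) \to \nu(B_{2i}) \cdot c \cdot \mu(B_{2i+1}) = B_i'. \qedhere
  \end{equation*}
\end{proof}

We start from a pattern with few repetitions, namely a classical shift register sequence of maximal length. Fix $d \geq 2$, put $N = 2^d - 1$, and let $\gamma$ generate the multiplicative group of the field with $2^d$ elements. Let $\Tr$ be the trace to the field with two elements. Define
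\begin{equation*}
  B_{0,i} = \begin{cases} 01010, & \text{if $\Tr(\gamma^i) = 0$,} \\ 10010, & \text{if $\Tr(\gamma^i) = 1$.} \end{cases}
\end{equation*}
Since $\Tr(x^2) = \Tr(x)$, the factorizations \eqref{eq:five} show that $(B_{0,i})_i$ is a doubling sequence. It has period $N$. Moreover,
\begin{equation}\label{eq:register}
  \text{if $B_{0,i+s} = B_{0,i'+s}$ for $0 \leq s < d$, then $i \equiv i' \pmod N$,}
\end{equation}
because $\gamma^i - \gamma^{i'}$ is then orthogonal to the basis $1, \gamma, \ldots, \gamma^{d-1}$ for the nondegenerate trace form.

Apply Lemma~\ref{lem:insert} successively with new letters $c_1, \ldots, c_d$. For $0 \leq j \leq d$, we obtain a doubling sequence $(B_{j,i})_i$ of period $N$ over $\{0, 1, c_1, \ldots, c_j\}$. Put
\begin{equation*}
  \infw{w}_j = B_{j,0} B_{j,1} \dotsm \quad \text{and} \quad w = B_{d,0} \dotsm B_{d,N-1},
\end{equation*}
so that $w^2 \to w$ and $\infw{w}_d = w^\omega$. Let $\eta_j$ be the morphism that erases $c_{j+1}, \ldots, c_d$. The following facts are immediate from the construction.
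\begin{enumerate}[(a)]
  \item We have $\eta_j(\infw{w}_d) = \infw{w}_j$, and $\eta_j(w)$ is the product of the first $2^{d-j}N$ words $B_{j,i}$.
  \item The length $\lambda_j$ of $B_{j,i}$ does not depend on $i$. Neither does the set of positions of $B_{j,i}$ that carry a letter of $\{0,1\}$, and this set has $5 \cdot 2^j$ elements.
  \item For $j \geq 1$, the word $B_{j,i}$ begins and ends with $c_j$, and in it $c_j$ alternates with other letters. In particular, $c_j c_j$ occurs in $\infw{w}_j$ exactly across the boundaries between the words $B_{j,i}$.
\end{enumerate}
Let $J$ be the set of integers $j$ with $\log_2(d+1) \leq j \leq d$. For $j \in J$, define
\begin{equation*}
  \tau_j(Y) = \abs{Y}_{c_j} - \abs{\eta_{j-1}(Y)}.
\end{equation*}
This is a linear function of the Parikh vector of $Y$, that is, of the vector of its letter counts.

\begin{lemma}\label{lem:tau}
  If $Y^2$ is a factor of $\infw{w}_d$ and $\abs{Y} < \abs{w}$, then $\tau_j(Y) \in \{0,1\}$ for all $j \in J$.
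\end{lemma}
\begin{proof}
  We first show that $\eta_j(Y)$ does not contain $c_j c_j$. Suppose that it does. Since $\eta_j(Y)^2$ is a factor of $\infw{w}_j$, fact (c) gives $\abs{\eta_j(Y)} = t\lambda_j$ for a positive integer $t$. By (b), we have $\abs{\eta_0(Y)} = 5 \cdot 2^j t$. The first half of an occurrence of $\eta_0(Y)^2$ in $\infw{w}_0$ thus contains at least $2^j t - 1 \geq d$ consecutive complete words $B_{0,i}$, and they are repeated $2^j t$ places later. By \eqref{eq:register}, $N$ divides $2^j t$. As $N$ is odd, $t \geq N$.

  For $j = d$, this gives $\abs{Y} \geq N\lambda_d = \abs{w}$, a contradiction. So $Y$ does not contain $c_d c_d$. It is therefore a factor of a single word $B_{d,i}$, and $\abs{\eta_0(Y)} \leq 5 \cdot 2^d$. For $j < d$, this contradicts $\abs{\eta_0(Y)} \geq 5 \cdot 2^j N > 5 \cdot 2^d$.

  It follows that $c_j$ alternates with other letters in $\eta_j(Y)$. If this word is nonempty, then it begins or ends with $c_j$, because its square occurs in $\infw{w}_j$. Hence $\tau_j(Y) \in \{0,1\}$.
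\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
  Choose $d$ so large that $\abs{J} \geq r$, and let $w$ be the word constructed above. It has a proper solving factorization into roots of minimal squares. Let $w = Y_1 \dotsm Y_m$ be any proper solving factorization. Lemma~\ref{lem:tau} applies to each $Y_i$. By (a) and (c), we have $\tau_j(w) = 2^{d-j}N$ for $j \in J$, so there are exactly $2^{d-j}N$ indices $i$ with $\tau_j(Y_i) = 1$. Since
  \begin{equation*}
    2^{d-j}N > \sum_{j < j' \leq d} 2^{d-j'}N,
  \end{equation*}
  one of these indices, say $i(j)$, satisfies $\tau_{j'}(Y_{i(j)}) = 0$ for all $j'$ with $j < j' \leq d$. The matrix $(\tau_{j'}(Y_{i(j)}))_{j,j' \in J}$ is triangular with ones on the diagonal. So the Parikh vectors of the words $Y_{i(j)}$, $j \in J$, are linearly independent. This proves the first claim.

  For the binary version, list the letters of $w$ as $b_1, \ldots, b_s$, and define an injective morphism $h$ by $h(b_i) = 011\,0^i\,1\,0^{s-i}$. All images of letters have length $s + 4$, and in a product of them the word $011$ occurs only at the beginnings of the images. Consider a square that starts at the beginning of an image. It begins with $011$, so its root has length at least $3$. Its second half then begins with $011$ too, and the root is a product of images of letters.

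  This has two consequences. First, $h$ preserves minimal squares, so $h(w)$ has a proper solving factorization into roots of minimal squares. Second, let $h(w) = Z_1 \dotsm Z_m$ be any proper solving factorization. Reading $h(w)^2 = Z_1^2 \dotsm Z_m^2$ from left to right, we find words $Y_i$ with $Z_i = h(Y_i)$ for all $i$. By injectivity, $w = Y_1 \dotsm Y_m$ is a proper solving factorization. At least $r$ of the words $Y_i$ are distinct by the first claim, and hence so are at least $r$ of the words $Z_i$.
\end{proof}

A description of all solutions in minimal squares must therefore go beyond morphic images of solutions over a fixed alphabet. One way to ask whether an effective description exists is the following.

\begin{question}
  Is it decidable whether a given finite set of roots of minimal squares contains words $X_1, \ldots, X_n$, with $n$ arbitrary and repetitions allowed, that are not all equal and satisfy \eqref{eq:main} with $k = 2$?
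\end{question}

\end{document}
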